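\documentclass[11pt, a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mf}{\textup{mf}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}{\frac1M\sum_{j=1}^M}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Algebraic Decay of Quantum Lattice Gases\\ with Two-Body Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bosons, fermions and hard-core bosons that hop coherently on a lattice and disappear in pairs when they meet. We prove that the density decays at least as a power of time, up to a remainder that vanishes in the thermodynamic limit. This holds in every dimension, for every positive loss rate and every contact interaction, and uniformly in the initial state. The exponent is explicit but small. For weakly lossy fermions the leading term of the bound has the optimal order.
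\end{abstract}

\tableofcontents

\section{Introduction}
Inelastic collisions remove particles in pairs from many of the quantum gases prepared in optical lattices. It was observed in 2008 that strong losses inhibit themselves and correlate the surviving particles \cite{Syassen,GarciaRipoll}. Since then losses have been studied for their own sake, both with reactive molecules \cite{Zhu} and with atoms whose loss rate can be tuned \cite{Tomita}. These systems are quantum versions of the reaction $A+A\to\emptyset$. For classical annihilating random walks started from the full lattice, the density is known to decay like $t^{-1/2}$, $t^{-1}\ln t$ and $t^{-1}$ in dimensions $d=1$, $d=2$ and $d\ge3$, respectively \cite{BramsonGriffeath,Arratia}.

Let $\Lambda=(\Z/L\Z)^d$ with $L\ge3$, and let $\be$ run over the $d$ coordinate vectors. The hopping Hamiltonian is $H_0=\sum_{x,y}h_{xy}a_x^*a_y$, where $h=-\Delta$ is the lattice Laplacian, with symbol $\eps(k)=\sum_\be(2-2\cos k\cdot\be)$. We treat three standard models, specified by the operators $J$ that remove a pair:
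\begin{itemize}
\item[(F)] spinless fermions, with $J_{x,\be}=a_{x+\be}a_x$;
\item[(B)] bosons, with $J_x=a_x^2$;
\item[(S)] hard-core bosons, where $a_x$ is replaced by the spin-$\frac12$ lowering operator $\sigma_x$, with $J_{x,\be}=\sigma_{x+\be}\sigma_x$.
\end{itemize}
Put $W=\sum_JJ^*J$. Given a loss rate $\gamma>0$ and an interaction strength $U\in\R$, the density matrix evolves by the Lindblad equation
\begin{align}\label{eq:master}
\dot\Gamma_t=-i[H_0+UW,\Gamma_t]+\gamma\sum_J\Big(J\Gamma_tJ^*-\tfrac12\{J^*J,\Gamma_t\}\Big).
\end{align}
The Hamiltonian is that of the Bose-Hubbard model in case (B) and of the XXZ model in case (S). Bosonic states are assumed to have bounded particle number, so that \eqref{eq:master} is a finite-dimensional equation. No estimate will depend on that bound. We write $\omega_t=\Tr(\Gamma_t\,\cdot\,)$ and $n_x=a_x^*a_x$. The density and the collision rate,
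$$
\rho(t):=|\Lambda|^{-1}\sum_x\omega_t(n_x),\qquad w(t):=|\Lambda|^{-1}\omega_t(W),
$$
are related by
\begin{align}\label{eq:balance}
\dot\rho=-2\gamma w.
\end{align}

The density is expected to decay as a power of time. Van Horssen and Garrahan \cite{HorssenGarrahan} found numerical evidence for this in short chains of type (S). For very weak or very strong losses, exponents have been computed on the assumption that the gas stays in a generalized Gibbs ensemble \cite{Rossini,Perfetto}, and by diagrammatic expansions \cite{Gerbino}. For weakly lossy fermions started in a fixed Fermi sea the prediction is $(\gamma t)^{-d/(d+1)}$. Recent work on bosons at finite loss rate \cite{HM1,HM2} suggests that the exponent can even change with the hopping strength. These results are not rigorous. We are not aware of an earlier proof, at fixed $\gamma$ and in the thermodynamic limit, that the density in these models tends to zero at all.

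The difficulty is that $w$ has no lower bound in terms of $\rho$ at a given time, since the particles can simply sit apart. They can also avoid each other forever. Eigenvectors of the Hamiltonian that are annihilated by every $J$ are called \emph{dark states}, and for $d=2$ there are dark states with $L/2$ particles. One has to show that a gas of \emph{positive density} cannot avoid collisions for long, however it is entangled. Theorems on relaxation to quasi-free states such as \cite{LanfordRobinson,Gluza} assume decay of correlations, and this is not known for solutions of \eqref{eq:master} uniformly in time.

\textbf{The main result} of this paper is that in all three models, for every initial state and all $t\ge1$,
\begin{align}\label{eq:main}
\rho(t)\le C\big(t^{-\alpha}+L^{-\alpha}\big),\qquad \alpha:=\frac1{300d},
\end{align}
where $C$ depends only on $d$, $\gamma$ and $U$ (Theorems~\ref{thm:F}, \ref{thm:B} and \ref{thm:S}). In the thermodynamic limit the gas therefore always empties, at least algebraically. For fermions we prove more precisely that
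\begin{align}\label{eq:mainF}
\rho(t)\le C(\gamma t)^{-\frac d{d+2}}+C\min\Big\{t,\ \frac{\gamma t}{\gamma^2+U^2},\ L\Big\}^{-\alpha},
\end{align}
with $C$ depending only on $d$. The first term dominates in the weak-loss limit, and its exponent is the best possible for a bound that holds for all initial states. The second term shows the Zeno time scale $t/\gamma$ of strong losses.

Both estimates come from lower bounds for the time-averaged collision rate of an arbitrary state under the \emph{free} evolution. For fermions this average is at least $c\rho^{2+2/d}$, the order of its value in a Fermi sea, up to an error that is a negative power of the averaging time. The two tools needed for such bounds are given in Section~\ref{sec:basic}. The bounds are proved in Section~\ref{sec:general} and applied to \eqref{eq:master} in Section~\ref{sec:applications}. The passage from undamped to damped dynamics follows the principle, familiar from control theory \cite{Haraux}, that observability implies decay. Section~\ref{sec:counter} shows which features of \eqref{eq:main} and \eqref{eq:mainF} cannot be improved, and the Appendix contains standard estimates on propagators and moments.

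We do not determine the true exponent at fixed $\gamma$. Our value of $\alpha$ is far below the predicted ones, and we have not tried to optimize it. What is established is that the worst-case decay is algebraic, with an exponent between $1/(300d)$ and $d$.

\section{Basic Estimates}\label{sec:basic}
In this section and the next, $a_x$ and $H_0$ refer to the fermionic or the bosonic Fock space. Positive constants $C,c$ depend only on $d$ unless we say otherwise. We write $A(s)=e^{isH_0}Ae^{-isH_0}$, so that
\begin{align}\label{eq:free}
a_u=\sum_x(e^{ish})_{ux}\,a_x(s).
\end{align}

\subsection{Cubic Operators}
The terms of degree six cancel in the anticommutator of two cubic fermionic operators. This is the basis of Erdahl's $T_2$ condition \cite{Erdahl}, and it was used to bound quartic Hamiltonians in \cite{HastingsODonnell,Christiansen}. We need it together with a bosonic counterpart.

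\begin{lemma}\label{lem:cubic}
Let $B_y=\frac12\sum_{z,z'}\beta^y_{zz'}a_{z'}a_z$, where the complex matrices $\beta^y$ are symmetric for bosons and antisymmetric for fermions. Let $\lambda_z\in\C$ and
$$
\xi=\sum_ya_y^*B_y+\sum_z\lambda_za_z,\qquad D_z=\lambda_z+\sum_{y,z'}\beta^y_{zz'}a_y^*a_{z'}.
$$
For fermions, $D_z=\{\xi,a_z^*\}$, $B_y=\{a_y,\xi\}$ and
\begin{align}\label{eq:cubicF}
\xi^*\xi\le\sum_yB_y^*B_y+\sum_zD_zD_z^*.
\end{align}
For bosons, $D_z=[\xi,a_z^*]$ and
\begin{align}\label{eq:cubicB}
\xi\xi^*\le\xi^*\xi+\sum_zD_zD_z^*.
\end{align}
\end{lemma}
\begin{proof}
The formulas for $D_z$ and $B_y$ follow from the canonical relations. Put $R_{zz'}=\sum_y\beta^y_{zz'}a_y^*$. Both inequalities follow from the identity
\begin{align}\label{eq:identity}
\xi\xi^*\mp\xi^*\xi=\mp\sum_yB_y^*B_y+\sum_zD_zD_z^*-\frac12\sum_{z,z'}R_{zz'}R_{zz'}^*,
\end{align}
with the upper signs for bosons. The terms containing $\lambda$ are the same on both sides, so let $\lambda=0$. Since $B_y$ commutes with all annihilation operators, the left side equals
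$$
\mp\sum_yB_y^*B_y+\sum_{y,y'}a_y^*[B_y,B_{y'}^*]a_{y'}.
$$
With $g^y_z:=[B_y,a_z^*]=\sum_{z'}\beta^y_{zz'}a_{z'}$ we have
$$
[B_y,B_{y'}^*]=\frac12\sum_z\Big(g_z^y(g_z^{y'})^*\pm(g_z^{y'})^*g_z^y\Big)
=\sum_zg_z^y(g_z^{y'})^*-\frac12\sum_{z,z'}\beta^y_{zz'}\overline{\beta^{y'}_{zz'}}.
$$
As $D_z=\sum_ya_y^*g^y_z$, this gives \eqref{eq:identity}.
\end{proof}

\subsection{Averaging over Time}
All scales will be fixed by one integer $M\ge1$:
\begin{align}\label{eq:scales}
\ell:=M^2,\qquad s_j:=jM^3\quad(0\le j\le M),\qquad L\ge11M^4.
\end{align}
Identify $\Lambda$ with $\{0,\dots,L-1\}^d$ and divide it into boxes $Q$ with side lengths in $[\ell,2\ell)$. Let $E$ replace a function on $\Lambda$ by its mean over each box. Put $\varsigma(x)=(-1)^{x_1+\dots+x_d}$ and $E'=\varsigma E\varsigma$.

For a matrix $Z$ whose entries lie in a Hilbert space we write $\norm Z_2^2=\sum_{u,v}\norm{Z_{uv}}^2$. This norm is unchanged when $Z$ is multiplied on either side by a scalar unitary matrix. Functions on $\Lambda$ are regarded as diagonal matrices. The next lemma is a discrete form of velocity averaging \cite{GLPS}.

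\begin{lemma}\label{lem:average}
Let $V_1,\dots,V_M$ be functions from $\Lambda$ to a Hilbert space. If $EV_j=0$ for all $j$, then
$$
\Big\lVert\av e^{is_jh}V_je^{-is_jh}\Big\rVert_2^2\le\frac C{M^2}\sum_{j=1}^M\norm{V_j}_2^2.
$$
If instead $E'V_j=0$ for all $j$, the same bound holds for the average of $e^{is_jh}V_je^{is_jh}$. Both statements remain true with $h$ replaced by $-h$.
\end{lemma}
\begin{proof}
By expanding in an orthonormal basis we may assume that the $V_j$ are scalar. The last statement then follows by complex conjugation.

Let $G_s(x-y)=(e^{ish})_{xy}$, $j\ne j'$ and $s=s_{j'}-s_j$. In the first case the Hilbert-Schmidt product of the terms $j$ and $j'$ is $\langle V_j,|G_s|^2*V_{j'}\rangle$. By Lemma~\ref{lem:propagator} in the Appendix, its modulus is at most $C|s|^{-1/2}\norm{V_j}_2\norm{h^{-1/4}V_{j'}}_2$, where $h$ now acts on $V_{j'}$ as a function.

The Poincar\'e inequality on the boxes gives $\norm{(1-E)f}_2^2\le C\ell^2\langle f,hf\rangle$. By duality, $EV=0$ implies $V\perp\ker h$ and $\norm{h^{-1/2}V}_2\le C\ell\norm V_2$. Hence $\norm{h^{-1/4}V}_2^2\le C\ell\norm V_2^2$, and the product is bounded by
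$$
C(\ell/|s|)^{1/2}\norm{V_j}_2\norm{V_{j'}}_2=C(M|j-j'|)^{-1/2}\norm{V_j}_2\norm{V_{j'}}_2.
$$
The claim follows because $\sum_{j'\ne j}(M|j-j'|)^{-1/2}\le4$.

In the second case the product is $\langle V_j,G_s^2*V_{j'}\rangle$, and Lemma~\ref{lem:propagator} gives the same bound with $4d-h$ in place of $h$. The form $\langle f,(4d-h)f\rangle$ is the sum of $|f(x)+f(y)|^2$ over all bonds. The Poincar\'e inequality for $\varsigma f$ therefore gives $\norm{(1-E')f}_2^2\le C\ell^2\langle f,(4d-h)f\rangle$, and we conclude as before.
\end{proof}

\section{General Bounds for the Collision Rate}\label{sec:general}
We keep the notation \eqref{eq:scales}. By adding an auxiliary tensor factor, any state $\omega$ can be represented by a unit vector $\Omega$. For a matrix $D$ of operators, $D\Omega$ and $D^*\Omega$ denote the matrices with entries $D_{uv}\Omega$ and $(D_{uv})^*\Omega$.

\subsection{Free Fermions}
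We compare $W$ with its Hartree-Fock-Bogoliubov approximation on the boxes. On each box the latter obeys a bound that is positive as soon as two particles are present. Summing such bounds over boxes is the local exclusion method of Dyson and Lenard \cite{DysonLenard}, formulated for general pair repulsions in \cite{LPS}.

\begin{theorem}[Collision bound for fermions]\label{thm:collF}
Every fermionic state $\omega$ of density $\rho$ satisfies
$$
\av\frac{\omega(W(s_j))}{|\Lambda|}\ge c\rho^{2+2/d}-CM^{-1/2}.
$$
\end{theorem}
\begin{proof}
Define
$$
N_Q=\sum_{x\in Q}n_x,\qquad T_{Q,\be}=\sum_{x\in Q}a_x^*a_{x+\be},\qquad P_{Q,\be}=\sum_{x\in Q}\varsigma(x)J_{x,\be},
$$
and, with colons denoting normal ordering,
$$
W_\mf:=\sum_{Q,\be}\frac1{|Q|}\,{:}\,N_QN_{Q+\be}-T_{Q,\be}^*T_{Q,\be}+P_{Q,\be}^*P_{Q,\be}\,{:}\,.
$$

\paragraph{Step 1: Local exclusion.}
We drop the non-negative terms $P_{Q,\be}^*P_{Q,\be}$. Removing the normal ordering changes each remaining product by an operator of norm at most $|Q|$. Next we replace $x\mapsto x+\be$ by the periodic shift of $Q$. With errors of norm at most $C|Q|/\ell$, this turns $N_{Q+\be}$ into $N_Q$ and $T_{Q,\be}$ into $\sum_ke^{ik\cdot\be}\nu_k$, where $\nu_k$ are the occupation numbers of the periodic plane waves on $Q$. Hence
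$$
W_\mf\ge\sum_Q\frac1{2|Q|}\sum_{k,k'}\eps(k-k')\nu_k\nu_{k'}-\frac{C|\Lambda|}\ell.
$$
For given $k$, at most $C|Q|r^{d/2}$ momenta $k'\ne k$ satisfy $\eps(k-k')\le r$. Since each $\nu_{k'}$ is $0$ or $1$, it follows that
$$
\sum_{k,k'}\eps(k-k')\nu_k\nu_{k'}\ge c|Q|^{-2/d}(N_Q-1)_+^{2+2/d}.
$$
Jensen's inequality and $\rho\le1$ now give, for every $s$,
\begin{align}\label{eq:mf}
\omega(W_\mf(s))\ge|\Lambda|\big(c\rho^{2+2/d}-C/\ell\big).
\end{align}

\paragraph{Step 2: The difference $W-W_\mf$.}
For a linear combination $V$ of operators $a^*a^*aa$ we define
$$
\xi_u[V]=[a_u,V],\qquad D[V]_{uv}=\{\xi_u[V],a_v^*\},\qquad B[V]_{uv}=\{a_v,\xi_u[V]\}.
$$
Then $2V=\sum_ua_u^*\xi_u[V]$. Direct computation gives
\begin{align*}
D[W]&=\sum_{x,\be}\Big(n_{x+\be}|x\rangle\langle x|+n_x|x+\be\rangle\langle x+\be|\\
&\qquad\qquad-a_{x+\be}^*a_x|x\rangle\langle x+\be|-a_x^*a_{x+\be}|x+\be\rangle\langle x|\Big),\\
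B[W]&=\sum_{x,\be}J_{x,\be}\big(|x\rangle\langle x+\be|-|x+\be\rangle\langle x|\big).
\end{align*}
Each summand of $W_\mf$ is a normal-ordered product of two quadratic factors, and $D$ and $B$ remove two operators from it. There are two kinds of terms.

The terms in which both operators are removed from the same factor reproduce the formulas above with averaged coefficients. Each coefficient, viewed as a function of $x$, is replaced by its image under $E$ in the case of $D$, and under $E'$ in the case of $B$.

The terms in which one operator is removed from each factor give, for fixed $Q$ and $\be$, entries of norm at most $C/|Q|$. These vanish unless $u,v\in Q\cup(Q+\be)$. The sum of their squared norms is at most $C$ per box, and so at most $C|\Lambda|/\ell^d$ in total.

Put $V=W-W_\mf$. Apart from the terms of the second kind, $D[V]$ is thus a sum of $4d$ diagonal matrices, each multiplied on the left and right by lattice translations. These diagonal matrices have entries of norm at most $2$ and are annihilated by $E$. The same holds for $B[V]$, with $2d$ matrices and with $E'$.

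\paragraph{Step 3: Averaging.}
Let $\overline V=\av V(s_j)$. By \eqref{eq:free},
$$
D[\overline V]=\av e^{is_jh}D[V](s_j)e^{-is_jh},\qquad
B[\overline V]=\av e^{is_jh}B[V](s_j)e^{is_jh}.
$$
Translations commute with $h$. We apply Lemma~\ref{lem:average} to the diagonal matrices and the triangle inequality to the terms of the second kind, and obtain
$$
\norm{D[\overline V]^*\Omega}_2^2+\norm{B[\overline V]\Omega}_2^2\le C|\Lambda|/M.
$$
By \eqref{eq:cubicF}, the same bound holds for $\sum_u\norm{\xi_u[\overline V]\Omega}^2$. Therefore
$$
|\omega(\overline V)|\le\frac12\sum_u\norm{a_u\Omega}\,\norm{\xi_u[\overline V]\Omega}\le C|\Lambda|M^{-1/2}.
$$
Together with \eqref{eq:mf}, this proves the theorem.
\end{proof}

\subsection{Free Bosons}
For bosons, Lemma~\ref{lem:cubic} does not show that a cubic operator is small. It only compares the operator with its adjoint. We use this to show that a state with few collisions behaves like a mixture of coherent states, and these cannot avoid double occupancy. To treat the slowly varying part of the density as a classical quantity, we read it off from a sample of the particles. Measuring some particles in order to control the others is a device from quantum de Finetti theorems; see e.g.\ \cite{BrandaoHarrow}.

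\begin{theorem}[Collision bound for bosons]\label{thm:collB}
Given a bosonic state $\omega$ of density $\rho$, let
$$
\delta_j:=\frac1{|\Lambda|}\sum_x\omega\Big(\big[n_x(n_x-1)^2\big](s_j)\Big),\qquad\delta:=\delta_0+\av\delta_j.
$$
Then $\delta\ge c\min\{\rho,1\}^6-1/M$.
\end{theorem}
\begin{proof}
Put $\eta:=(\delta+1/M)^{1/3}$. We may assume $\eta\le1$, and then $\rho\le1+\delta_0\le2$. We have to show that $\rho\le C\eta^{1/2}$.

\paragraph{Step 1: Colouring the particles.}
Introduce $M+2$ colours $a,b,1,\dots,M$, with probabilities $\frac13,\frac13,\frac1{3M},\dots,\frac1{3M}$. Attach to every particle the unit vector in $\C^{M+2}$ whose components are the square roots of these numbers. This maps $\Omega$ to a unit vector $\Psi$, with the Fock space replaced by a tensor product of $M+2$ copies of it. Expectations in $\Psi$ are denoted by $\langle\,\cdot\,\rangle$.

The free evolution acts on all colours and commutes with this map. At any one time, the occupation numbers $n_x^a,n_x^b,n_x^1,\dots,n_x^M$ are distributed as if the particles had been coloured independently. Let $a_x$ and $b_x$ now be the annihilation operators of the first two colours. These colours have equal weight, so
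\begin{align}\label{eq:copies}
a_x\Psi=b_x\Psi.
\end{align}

Define $m_j:=M\,En^j(s_j)$ for $1\le j\le M$. Each particle in a box $Q$ contributes to $\sum_{x\in Q}(Mn_x^j-n_x^a)$ an independent variable of mean zero and variance $(M+1)/3$. Hence
\begin{align}\label{eq:sample}
\sum_x\big\lVert\big(m_j-En^a(s_j)\big)(x)\Psi\big\rVert^2\le\frac{M\rho|\Lambda|}{\ell^d}\le\frac{2|\Lambda|}M.
\end{align}
Different $j$ refer to different colours. The operators $m_j(x)$ therefore all commute with each other, and with all operators of colours $a$ and $b$. We may treat them as non-negative numbers by working in their joint eigenspaces.

\paragraph{Step 2: A cubic approximation of $b$.}
Define
\begin{gather*}
\Sigma:=\av e^{is_jh}\,2m_j\,e^{-is_jh}\ge0,\qquad F:=(\Sigma+\eta)^{-1},\\
X_u:=\av\sum_x(e^{is_jh})_{ux}\,(a_x^*a_xa_x)(s_j),\qquad\zeta:=F(\Sigma a-X),
\end{gather*}
where $a$, $X$ and $\zeta$ are columns of operators indexed by $\Lambda$. On each joint eigenspace, $\zeta_u$ has the form required in Lemma~\ref{lem:cubic}. Moreover, $[\zeta_u,a_v^*]=(FD)_{uv}$ with
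$$
D:=\av e^{is_jh}\,2\big(m_j-n^a(s_j)\big)\,e^{-is_jh}.
$$
Split $m_j-n^a=(m_j-En^a)-(1-E)n^a$. For the first part we use \eqref{eq:sample}. For the second we use Lemma~\ref{lem:average} and $\sum_x\norm{n^a_x(s_j)\Psi}^2\le(\rho+\delta_j)|\Lambda|$. This gives $\norm{D^*\Psi}_2^2\le C|\Lambda|/M$. Since $\norm F\le1/\eta$ and $1/M\le\eta^3$,
\begin{align}\label{eq:FD}
\norm{(FD)^*\Psi}_2^2\le C\eta|\Lambda|.
\end{align}

By \eqref{eq:copies}, the vectors $r_u:=(b_u-\zeta_u)\Psi$ are equal to $(\eta Fa+FX)_u\Psi$. We claim that
\begin{align}\label{eq:r}
\sum_u\norm{r_u}^2\le C\eta|\Lambda|.
\end{align}
First, $(a^*aa)^*(a^*aa)=n(n-1)^2$ on a single site. Thus $\sum_u\norm{X_u\Psi}^2\le\delta|\Lambda|$, and the contribution of $FX$ is at most $\eta^{-2}\delta|\Lambda|\le\eta|\Lambda|$. Second, $(\eta F)^2\le\eta F$, and the operator convexity of the inverse gives
$$
\sum_u\norm{(\eta Fa)_u\Psi}^2\le\av\sum_x\Big\langle n_x^a(s_j)\,\frac\eta{2m_j(x)+\eta}\Big\rangle.
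$$
As $m_j$ is constant on boxes, we may replace $n^a$ here by $En^a\le m_j+|En^a-m_j|$. By \eqref{eq:sample}, the result is at most $(\eta/2+\sqrt{2/M})|\Lambda|$. This proves \eqref{eq:r}.

\paragraph{Step 3: Double occupancy.}
Let $\chi_u:=\one(n_u^b\ge1)$ and $\hat b_u:=b_u\one(n_u^b=1)$. These operators have norm one, satisfy $\hat b_u=\hat b_u\chi_u$, and commute with the entries of $\zeta$ and $FD$ and with their adjoints. We have
\begin{align}\label{eq:double}
\sum_u\norm{\chi_ub_u\Psi}^2=\sum_u\big\langle n_u^b\one(n_u^b\ge2)\big\rangle\le\delta_0|\Lambda|.
\end{align}
Apply \eqref{eq:cubicB} to $\zeta_u$ and the vector $\chi_u\Psi$. With \eqref{eq:FD}, \eqref{eq:r} and \eqref{eq:double} we find
$$
\sum_u\norm{\zeta_u^*\chi_u\Psi}^2\le\sum_u\norm{\chi_u(b_u\Psi-r_u)}^2+\norm{(FD)^*\Psi}_2^2\le C\eta|\Lambda|.
$$
On the other hand,
\begin{align*}
\langle\one(n_u^b=1)\rangle=\langle b_u\Psi,\hat b_u\Psi\rangle
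&=\langle r_u,\hat b_u\Psi\rangle+\langle\hat b_u^*\Psi,\zeta_u^*\chi_u\Psi\rangle\\
&\le\norm{r_u}+\norm{\zeta_u^*\chi_u\Psi}.
\end{align*}
By \eqref{eq:double}, the sum of the left side over $u$ is at least $(\rho/3-\delta_0)|\Lambda|$. By the Cauchy-Schwarz inequality, the sum of the right side is at most $C\eta^{1/2}|\Lambda|$. Since $\delta_0\le\eta^3$, we conclude that $\rho\le C\eta^{1/2}$.
\end{proof}

\subsection{Perturbed Dynamics}
We now consider evolutions that differ from the free one only when particles collide. By a \emph{monomial} we mean an operator $a_{x_1}^*\cdots a_{x_k}^*a_{y_1}\cdots a_{y_k}$ with $k\le3$ and arbitrary sites.

\begin{assumption}\label{ass:dynamics}
The states $\omega_t$, $t\ge1$, are translation invariant and continuously differentiable in $t$, and their density $\rho(t)$ is non-increasing. There are a constant $K$ and a continuous function $w\ge0$ such that
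\begin{align}\label{eq:assumption}
\Big|\frac d{dt}\omega_t(A)-\omega_t(i[H_0,A])\Big|\le Kw(t)^{1/2}
\end{align}
for every monomial $A$. In addition, $\omega_t(W)\le w(t)|\Lambda|$ for fermions, and $\omega_t(n_0(n_0-1)^2)\le Kw(t)^{1/2}$ for bosons.
\end{assumption}

\begin{theorem}\label{thm:general}
Let Assumption~\ref{ass:dynamics} hold, let $t\ge M^4$ and $L\ge11M^4$, and put $\overline w:=t^{-1}\int_t^{3t}w$. Then
\begin{align}
c\rho(2t)^{2+2/d}&\le\overline w+M^{-1/2}+KM^{12d+4}\,\overline w^{1/2}&&\text{for fermions,}\label{eq:generalF}\\
c\min\{\rho(2t),1\}^6&\le M^{-1}+KM^{12d+4}\,\overline w^{1/2}&&\text{for bosons.}\label{eq:generalB}
\end{align}
\end{theorem}
\begin{proof}
Let $A$ be a monomial and $0\le s\le M^4$. By Lemma~\ref{lem:propagator}, $A(s)$ is a linear combination of monomials whose coefficients have absolute sum at most $C(1+s)^{3d}$. We differentiate $\omega_{t'+s'}(A(s-s'))$ with respect to $s'$ and use \eqref{eq:assumption}. This gives, for $t'\ge1$,
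\begin{align}\label{eq:duhamel}
|\omega_{t'}(A(s))-\omega_{t'+s}(A)|\le CKM^{12d}\int_{t'}^{t'+M^4}w^{1/2}.
\end{align}
The operator $n_0n_\be$ is a monomial, and $n_0(n_0-1)^2=a_0^{*3}a_0^3+a_0^{*2}a_0^2$. Apply Theorem~\ref{thm:collF} or \ref{thm:collB} to $\omega_{t'}$ with $t\le t'\le2t$, and use \eqref{eq:duhamel}, translation invariance and $\rho(t')\ge\rho(2t)$. With $I(t')$ denoting the right side of \eqref{eq:duhamel}, we obtain, respectively,
\begin{align*}
c\rho(2t)^{2+2/d}&\le\av w(t'+s_j)+CM^{-1/2}+CI(t'),\\
c\min\{\rho(2t),1\}^6&\le Kw(t')^{1/2}+\frac KM\sum_{j=1}^Mw(t'+s_j)^{1/2}+M^{-1}+CI(t').
\end{align*}
Now average over $t'\in[t,2t]$. For $0\le s\le M^4$, the average of $w(t'+s)$ is at most $\overline w$, and that of $w(t'+s)^{1/2}$ is at most $\overline w^{1/2}$.
\end{proof}

\section{Applications}\label{sec:applications}
We return to \eqref{eq:master}. Averaging the initial state over translations changes neither $\rho(t)$ nor $w(t)$, so we assume that $\omega_t$ is translation invariant. Then $\omega_t(J^*J)\le w(t)$ for every $J$. By \eqref{eq:balance}, the density is non-increasing and
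\begin{align}\label{eq:wbar}
\overline w\le\frac{\rho(t)}{2\gamma t}.
\end{align}
The interaction and the losses contribute to $\frac d{dt}\omega_t(A)$ the amount
\begin{align}\label{eq:generator}
\sum_J\Big(\big(\tfrac\gamma2-iU\big)\,\omega_t\big(J^*[A,J]\big)+\big(\tfrac\gamma2+iU\big)\,\omega_t\big([J^*,A]J\big)\Big).
\end{align}
If $A$ is a monomial, at most $C$ terms are non-zero. Each is estimated by the Cauchy-Schwarz inequality,
\begin{align}\label{eq:CS}
|\omega_t(J^*Y)|\le w(t)^{1/2}\,\omega_t(Y^*Y)^{1/2},\qquad Y=[A,J]\ \text{ or }\ Y=[A^*,J].
\end{align}
Given $\mu\ge11$, we shall use Theorem~\ref{thm:general} with
\begin{align}\label{eq:M}
M:=\big\lfloor(\mu/11)^{1/(24d+10)}\big\rfloor,\quad\text{so that}\quad11M^4\le\mu,\quad M^{12d+4}\mu^{-1/2}\le M^{-1}.
\end{align}

\subsection{Spinless Fermions}
\begin{theorem}\label{thm:F}
In model \textup{(F)}, the bound \eqref{eq:mainF} holds for all $\gamma>0$, $U\in\R$, $L\ge3$, $t>0$ and all initial states, with $C$ depending only on $d$. In particular, \eqref{eq:main} holds.
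\end{theorem}
\begin{proof}
In \eqref{eq:CS} we have $\norm Y\le2$, so Assumption~\ref{ass:dynamics} holds with $K=C(\gamma+|U|)$. Let $\mu(t)$ be the minimum in \eqref{eq:mainF}, and let $p=2+2/d$. By \eqref{eq:wbar} and $\rho\le1$, we have $K\overline w^{1/2}\le C\mu(t)^{-1/2}$. Since $\alpha p\le1/(48d+20)$, \eqref{eq:generalF} and \eqref{eq:M} give
$$
\rho(2t)^p\le C\,\frac{\rho(t)}{\gamma t}+C\mu(t)^{-\alpha p}
$$
if $\mu(t)\ge11$. For $\mu(t)<11$ this inequality is trivial.

Let $f(t)=(\gamma t)^{-1/(p-1)}+\mu(t)^{-\alpha}$ and $y=\rho/f$. Since $f(t)\le2f(2t)$, we obtain $y(2t)^p\le C(y(t)+1)$ for all $t>0$. Also $y\le1$ on $(0,1]$, because $f\ge1$ there. Choose $y_0\ge1$ with $C(y_0+1)\le y_0^p$. Induction over dyadic time intervals gives $y\le y_0$, which is \eqref{eq:mainF}.
\end{proof}

\subsection{The Bose-Hubbard Model}
\begin{theorem}\label{thm:B}
In model \textup{(B)}, the bound \eqref{eq:main} holds for all $L\ge3$, $t\ge1$ and all initial states, with $C$ depending only on $d$, $\gamma$ and $U$.
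\end{theorem}
\begin{proof}
In this proof, constants may depend on $\gamma$ and $U$. Lemma~\ref{lem:moments} in the Appendix gives $\omega_t(n_x^6)\le C$ for $t\ge1$. The operator $Y$ in \eqref{eq:CS} is a sum of at most $C$ products of at most six creation and annihilation operators. For such a product $Z$ we have $Z^*Z\le\prod_{i=1}^6(n_{x_i}+6)$ with suitable sites $x_i$. H\"older's inequality gives $\omega_t(Y^*Y)\le C$, and \eqref{eq:assumption} follows. Furthermore,
$$
\omega_t\big(n_0(n_0-1)^2\big)\le w(t)^{1/2}\,\omega_t(n_0^4)^{1/2}.
$$
Thus Assumption~\ref{ass:dynamics} holds.

For $t\ge1$ we have $\rho(t)\le C$, and hence $\overline w\le C/t$. If $\mu:=\min\{t,L\}\ge11$, then \eqref{eq:generalB} and \eqref{eq:M} give
$$
\rho(2t)\le CM^{-1/6}\le C\mu^{-1/(144d+60)}\le C\mu^{-\alpha}.
$$
In the remaining range, \eqref{eq:main} follows from $\rho\le C$.
\end{proof}

\subsection{Hard-Core Bosons}
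\begin{theorem}\label{thm:S}
In model \textup{(S)}, the bound \eqref{eq:main} holds for all $L\ge3$, $t\ge1$ and all initial states, with $C$ depending only on $d$, $\gamma$ and $U$.
\end{theorem}
\begin{proof}
Identify the spin space with the subspace of the bosonic Fock space on which all $n_x\le1$. There $a_x$ acts as $\sigma_x$. Thus $\omega_t$ is a bosonic state with $\omega_t(n_0(n_0-1)^2)=0$, and the expectation of a monomial is that of the same monomial in the spin operators. The spin hopping Hamiltonian $\widetilde H_0=\sum_{x,y}h_{xy}\sigma_x^*\sigma_y$ satisfies
$$
[\sigma_x,\widetilde H_0]=\sum_yh_{xy}\sigma_y+2\sum_{y:\,|y-x|=1}\sigma_x^*(\sigma_x\sigma_y).
$$
In $\frac d{dt}\omega_t(A)$, the first sum and its adjoint produce exactly the free bosonic term $\omega_t(i[H_0,A])$. In the second sum, $\sigma_x\sigma_y$ is one of the operators $J$, and it commutes with all lowering operators. This sum and its adjoint therefore produce at most $C$ terms $\omega_t(YJ)$ or $\omega_t(J^*Y)$ with $\norm Y\le2$. Together with \eqref{eq:generator}, this verifies Assumption~\ref{ass:dynamics} with $K=C(1+\gamma+|U|)$. We conclude as in Theorem~\ref{thm:B}.
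\end{proof}
\begin{remark}
The proof also covers the coagulation model $A+A\to A$ of \cite{HorssenGarrahan}, whose jump operators are $\sigma_x^*J_{x,\be}$. The estimate \eqref{eq:CS} holds for these operators as well, and \eqref{eq:balance} becomes $\dot\rho=-\gamma w$.
\end{remark}

\subsection{Eigenstates of Closed Systems}
Theorem~\ref{thm:general} also applies without losses. It then shows that no eigenstate of positive density, at any energy, avoids contact.

\begin{corollary}
In models \textup{(F)} and \textup{(S)}, let $\omega$ be an eigenstate of $H_0+UW$ with density $\rho\ge CL^{-1/32}$. Then $\omega(W)\ge c\rho^{300d}|\Lambda|$, where $c$ depends only on $d$ and $U$.
\end{corollary}
\begin{proof}
The average of $\omega$ over translations is a stationary solution of \eqref{eq:master} with $\gamma=0$. As shown above, it satisfies Assumption~\ref{ass:dynamics}, with constant $w\le d$. Take $M=\lceil C'\rho^{-8}\rceil$, with $C'$ so large that the terms $M^{-1/2}$ in \eqref{eq:generalF} and $M^{-1}$ in \eqref{eq:generalB} can be absorbed on the left. The hypothesis on $\rho$ ensures that $L\ge11M^4$. In both cases we obtain $w^{1/2}\ge c\rho^6M^{-12d-4}$, and hence $w\ge c\rho^{192d+76}\ge c\rho^{300d}$.
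\end{proof}

\section{Counterexamples}\label{sec:counter}
The following examples limit the extent to which our bounds can be improved.

\subsection{Dark States}
A single particle is never lost, so \eqref{eq:main} needs a term depending on $L$. This term can be much larger than $L^{-d}$.

\begin{proposition}
For $d=2$ and even $L$, each of the three models has a dark state of density $1/(2L)$.
\end{proposition}
\begin{proof}
The functions $(-1)^{x_1}\one(x_1+x_2\equiv m \bmod L)$ are eigenfunctions of $h$ with eigenvalue $4$. Put one particle in each of those with even $m$. The resulting state is an eigenvector of the free Hamiltonian, and no two particles occupy the same or adjacent sites. It is therefore annihilated by every $J$. In the bosonic case it lies in the hard-core subspace, so it is an eigenvector of $\widetilde H_0$ as well.
\end{proof}

\subsection{Absence of Faster Decay}
The power of $t$ in \eqref{eq:main} cannot be replaced by any function that is $o(t^{-d})$.

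\begin{proposition}
In each model and for every $t\ge1$, there are arbitrarily large $L$ and initial states with $\rho(t)\ge ct^{-d}$, where $c$ depends only on $d$ and $\gamma$.
\end{proposition}
\begin{proof}
Let $R=2r+1$, let $L\ge2R$ be a multiple of $R$, and start with one particle at each point of $R\Z^d$. Let $g(x)$ be the distance from $x$ to $R\Z^d$ in the maximum norm, and put $\Phi=\sum_xe^{g(x)}n_x$. The interaction commutes with $\Phi$, the losses decrease it, and the hopping contributes at most $C\omega_s(\Phi)$ to $\frac d{ds}\omega_s(\Phi)$. By Gr\"onwall's inequality and periodicity, the sum of $e^{g(x)}\omega_s(n_x)$ over the cell $[-r,r]^d$ is at most $e^{Cs}$.

Let $\Pi$ be the parity of the number of particles in this cell, so that $\omega_0(\Pi)=-1$. Only the hopping and the losses on bonds $\{x,y\}$ that leave the cell change $\Pi$. Each such bond contributes at most $C(1+\gamma)\omega_s(n_x+n_y)$ to the derivative, and $g(x)=g(y)=r$. Hence
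$$
\Big|\frac d{ds}\omega_s(\Pi)\Big|\le C(1+\gamma)e^{Cs-r}.
$$
If $r=\lceil C't\rceil$ with $C'$ large, then $\omega_t(\Pi)\le0$. The cell is then occupied with probability at least $1/2$, and so $\rho(t)\ge R^{-d}/2$.
\end{proof}

\subsection{Weakly Lossy Fermions}
If $U=0$ and $\gamma\to0$ with $\tau=\gamma t$ fixed, then \eqref{eq:mainF} becomes $\rho\le C\tau^{-d/(d+2)}+CL^{-\alpha}$. The first term has the optimal order.

\begin{proposition}
Consider model \textup{(F)} with $U=0$. For every $\tau\ge1$ and every sufficiently large prime $L$, there is an initial state with
$$
\lim_{\gamma\to0}\rho(\tau/\gamma)\ge c\tau^{-d/(d+2)}.
$$
\end{proposition}
\begin{proof}
Write $J=\sum_\lambda J^\lambda$, where $J^\lambda$ annihilates the pairs of momenta with $\eps(k)+\eps(k')=\lambda$. For fixed $L$, the averaging theorem for linear differential equations shows that $e^{itH_0}\Gamma_te^{-itH_0}$, taken at $t=\tau/\gamma$, converges as $\gamma\to0$. The limit solves the Lindblad equation in $\tau$ with no Hamiltonian, unit rate and jump operators $J^\lambda$.

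Let $\mathcal B$ be the set of momenta with all $|k_i|\le\kappa$, where $0<\kappa<1$. An identity $\eps(k)+\eps(k')=\eps(k'')+\eps(k''')$ is an integer relation among at most $8d$ roots of unity of order dividing $L$. For prime $L>8d$ such a relation is trivial, so the absolute values of the components on the two sides agree up to order. In particular, $k,k'\in\mathcal B$ implies $k'',k'''\in\mathcal B$. The operators $J^\lambda$ and $(J^\lambda)^*J^\lambda$ therefore preserve the Fock space over $\mathcal B$, and so does the limiting evolution.

Start with $\mathcal B$ filled. For large $L$, the initial density $\rho_0$ lies between $c\kappa^d$ and $C\kappa^d$. On the Fock space over $\mathcal B$, the operator $J_{x,\be}=(a_{x+\be}-a_x)a_x$ has norm at most $\kappa\rho_0$. Since $\sum_\lambda(J^\lambda)^*J^\lambda$ is the time average of $(J^*J)(s)$, the limiting density is at least $\rho_0-2d\tau\kappa^2\rho_0^2$. It remains to choose $\kappa=c\tau^{-1/(d+2)}$ with $c$ small.
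\end{proof}

\subsection{Failure of the Law of Mass Action for Bosons}
One might expect Theorem~\ref{thm:collB} to hold with $\rho^2$ in place of $\rho^6$. This is false.

\begin{proposition}
Let $L$ be a multiple of $4$. There are bosonic states of arbitrarily small density $\rho>0$ with $\delta\le C\rho^3$ for every $M$.
\end{proposition}
\begin{proof}
Let $0<\beta\le1$ and $\phi(x)=\beta\,i^{x_1+\dots+x_d}$. Take the product of displaced squeezed states with $\omega(a_x)=\phi(x)$ and, for $a_x'=a_x-\phi(x)$,
$$
\omega(a_x'a_x')=-\phi(x)^2=-\beta^2\varsigma(x),\qquad\omega(a_x'^*a_x')=\nu,\qquad\nu(1+\nu)=\beta^4.
$$
The operator $h-2d$ annihilates $\phi$ and anticommutes with $\varsigma$. The free evolution thus acts on this Gaussian state only by a gauge transformation, and $\delta=2\delta_0$. Wick's theorem gives $\omega(a_x^{*2}a_x^2)=4\beta^2\nu+2\nu^2\le C\beta^6$ and $\omega(a_x^{*3}a_x^3)\le C\beta^6$, while $\rho=\beta^2+\nu$. A sufficiently high cutoff in the particle number changes $\rho$ and $\delta$ arbitrarily little.
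\end{proof}

\appendix
\section{Appendix}
\subsection{The Free Propagator}
\begin{lemma}\label{lem:propagator}
Let $G_s(x-y)=(e^{ish})_{xy}$. Then $\sum_x|G_s(x)|\le C(1+|s|)^{d/2}$. If $0<|s|\le L/11$, the Fourier multipliers of convolution with $|G_s|^2$ and with $G_s^2$ are bounded in modulus by
$$
C|s|^{-1/2}\eps(q)^{-1/4}\qquad\text{and}\qquad C|s|^{-1/2}(4d-\eps(q))^{-1/4},
$$
respectively.
\end{lemma}
\begin{proof}
The kernel is a product of one-dimensional kernels. Each is the periodization of a kernel on $\Z$ of modulus $|\cJ_n(2s)|$, where $\cJ_n$ is the Bessel function. The first claim follows from $\sum_n\cJ_n(2s)^2=1$, $\sum_nn^2\cJ_n(2s)^2=2s^2$ and the Cauchy-Schwarz inequality with the weight $1+n^2/(1+|s|)^2$.

The two multipliers are $|\Lambda|^{-1}\sum_ke^{is(\eps(k+q)\mp\eps(k))}$. Up to a phase, each is a product of $d$ factors of the form
$$
\frac1L\sum_{m=0}^{L-1}e^{i\lambda\sin(2\pi m/L+\varphi)}=\sum_{n\in L\Z}\cJ_n(\lambda)e^{in\varphi},
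$$
with $\lambda=4s\sin(q_i/2)$ in the first case and $\lambda=4s\cos(q_i/2)$ in the second. We have $|\cJ_0(\lambda)|\le|\lambda|^{-1/2}$. For $|n|\ge L$ we have $|\cJ_n(\lambda)|\le(e|\lambda|/2|n|)^{|n|}\le2^{-|n|}$. Since $|\lambda|\le L$, each factor is at most $\min\{1,C|\lambda|^{-1/2}\}$ in modulus. The largest of the $d$ values of $\lambda^2$ is at least $4s^2\eps(q)/d$ in the first case, and at least $4s^2(4d-\eps(q))/d$ in the second.
\end{proof}

\subsection{Moments in the Bose-Hubbard Model}
It is known that on-site losses produce moment bounds independent of the initial state; see e.g.\ \cite{LemmMobus}. We include the short proof of the case we need.

\begin{lemma}\label{lem:moments}
Every translation invariant solution of \eqref{eq:master} in model \textup{(B)} satisfies $\omega_t(n_0^6)\le C$ for $t\ge1$, where $C$ depends only on $d$ and $\gamma$.
\end{lemma}
\begin{proof}
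Let $y=\omega_t(n_0^6)$ and $g(n)=(n+1)^6-n^6$. For a neighbour $x$ of the origin, $[n_0^6,a_0^*a_x]=a_0^*g(n_0)a_x$. The Cauchy-Schwarz and H\"older inequalities give
$$
2|\omega_t(a_0^*g(n_0)a_x)|\le\omega_t\big(n_0\,g(n_0-1)\big)+\omega_t\big(g(n_0)n_x\big)\le C(1+y).
$$
The interaction commutes with $n_0$. The losses contribute $-\gamma$ times the expectation of $n_0(n_0-1)(n_0^6-(n_0-2)^6)$, and this operator is at least $n_0^7-1$. By Jensen's inequality,
$$
\dot y\le C(1+y)+\gamma-\gamma y^{7/6}.
$$
Hence $\dot y\le-\frac\gamma2y^{7/6}$ whenever $y$ exceeds a constant $y_0(d,\gamma)$. It follows that $y(t)\le\max\{y_0,(12/\gamma t)^6\}$.
\end{proof}

\end{document}
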